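\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\Om}{\mathit{\Omega}}
\newcommand{\Sig}{\mathit{\Sigma}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Osc}{\mathrm{Osc}}
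\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{The KMS Condition and the Variational Principle for Quantum Lattice Systems with Arbitrary Mean-Field Attractions and Repulsions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru, de Siqueira Pedra and Yamaguti Miada proved that generalized equilibrium states of quantum lattice models with mean-field interactions are KMS states of the limit dynamics, provided the model is purely attractive or simple and satisfies a finite-range condition. We settle the general case. In its own cyclic representation, a generalized equilibrium state is KMS if and only if it attains the infimum of the free energy density. An explicit repulsive Ising model has no translation-invariant KMS state at all. Nevertheless, an equivalence holds for every model: generalized equilibrium states are exactly the limits of finite volume states satisfying the KMS identity up to a factor $\mathrm{e}^{o(\text{volume})}$, and this tolerance is optimal. The time correlations of these states, and those of the Gibbs states, converge to the correlations of the modular group of the limit state.\bigskip

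\noindent\textbf{Keywords:} Mean-field interactions, KMS states, variational principle, modular group, lattice fermions.\bigskip

\noindent\textbf{AMS Subject Classification:} 82B10, 82B20, 82C10, 46N55
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Thermal equilibrium of an infinite quantum system can be described statically, by minimizing the free energy density, or dynamically, by the Kubo-Martin-Schwinger (KMS) condition. For translation-invariant states of lattice systems with short-range interactions the two descriptions agree. See Araki \cite{Araki} for quantum spins and Araki and Moriya \cite{AM} for fermions. Mean-field, or long-range, terms affect both descriptions. The free energy density need not attain its infimum, and the finite volume dynamics need not converge in the algebra of observables.

For linear fermion systems with molecular fields and for permutation-invariant models, these questions go back to van Hemmen \cite{Hemmen}, Fannes, Spohn and Verbeure \cite{FSV}, B\'{o}na \cite{Bona}, Raggio and Werner \cite{RW}, and Duffield and Werner \cite{DW}. Bru and de Siqueira Pedra treated general combinations of short-range and mean-field terms, first their thermodynamics \cite{Mem} and then their dynamics \cite{MFII,MFIII}. The starting point of the present paper is their work with Yamaguti Miada \cite{BPY}, which is, to our knowledge, the most general result on the KMS condition for such models.

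To describe it, fix a translation-invariant model with free energy density $f_{\mm}$. Let $M$ be the set of minimizers of $f_{\mm}$. Let $\Om\supseteq M$ be the set of limits of minimizing sequences, called generalized equilibrium states. A state belongs to $\KK$ if almost all its ergodic components are KMS for the short-range interaction they generate self-consistently. It belongs to $\BB$ if almost all of them solve the gap equations at a global optimum. It is shown in \cite{BPY} that $\Om\cap\BB=\KK\cap\BB$. If the model is \emph{purely attractive}, or \emph{simple} (its optimal short-range approximations have unique equilibrium states), then $\Om=\KK\cap\BB$. If, in addition, the mean-field terms are built from interactions of bounded range, then the dynamics converges in the cyclic representation of each $\omega\in\Om$, and $\omega$ is KMS for the limit. Three problems remain.\medskip

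\noindent\textbf{Problem (a):} The limit dynamics is available only under the range condition, and only in the $\sigma$-weak topology.\medskip

\noindent\textbf{Problem (b):} The KMS theorem excludes models in which a mean-field repulsion meets coexisting phases.\medskip

\noindent\textbf{Problem (c):} The set $\BB$ is defined through the solution of the variational problem. Hence $\KK\cap\BB$ is not a purely dynamical description of equilibrium.\medskip

Problem (a) is solved by Theorem \ref{thm:dyn}, a state-independent approximation of the dynamics in operator norm. It gives strong convergence for every model in the representation of every translation-invariant state. Problem (b) then has an exact answer.

\begin{theorem}
For every model, a translation-invariant state is KMS for the limit dynamics in its cyclic representation if and only if it lies in $\KK$. Moreover,
\[
\Om\cap\KK=\Om\cap\BB=\KK\cap\BB=M .
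\]
All generalized equilibrium states are KMS in this sense if and only if $\Om$ is a face of the set of translation-invariant states. There is a model, built from on-site and nearest-neighbor terms, for which $\KK=\emptyset$ and the unique generalized equilibrium state is not stationary.
\end{theorem}

\noindent This combines Theorems \ref{thm:K}, \ref{thm:M} and \ref{thm:ex}. In particular, the KMS theorem of \cite{BPY} is false for general models. In that theorem the state is infinitely extended before the limit of the dynamics is taken. The equivalence is restored when the two limits are taken together. Call a sequence of states $\rho_L$ on cubes $\Lambda_L$ \emph{asymptotically KMS} if the KMS identity
\[
\rho_L\big(\tau^L_{i\beta/2}(A)^*\,\tau^L_{i\beta/2}(A)\big)=\rho_L(AA^*)
\]
for the finite volume dynamics $\tau^L$ holds up to a factor $\mathrm{e}^{o(|\Lambda_L|)}$, uniformly in $A$. This notion involves only the dynamics, and it solves Problem (c).

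\begin{theorem}
For every model, $\Om$ is the set of weak$^*$ limits of space averages of asymptotically KMS sequences, and $M$ is the set of translation-invariant states that are approximated in norm on $\Lambda_L$ by such sequences. The tolerance $o(|\Lambda_L|)$ can be neither enlarged to a fixed multiple of the volume nor reduced to any prescribed rate.
\end{theorem}

\noindent See Theorem \ref{thm:eq} and Proposition \ref{prop:opt}. The approximate KMS property becomes exact in the limit.

\begin{theorem}
For every model, if the finite volume Gibbs states converge to $\omega$ along a subsequence, then all their time correlation functions converge along that subsequence to those of the rescaled modular group of $\omega$. The same holds for every $\omega\in\Om$, along minimizing sequences and, after space averaging, along asymptotically KMS sequences.
\end{theorem}

\noindent This is Theorem \ref{thm:mod}. The Gibbs states have free boundary conditions, and their limits are not assumed to be translation-invariant.

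Several ingredients come from earlier work. The self-consistency equation and the limit group on state-dependent observables are from \cite{MFII,MFIII}. Treating sequences of space averages as a commutative algebra is the method of \cite{RW,DW}; see \cite{DV} for translation averages. Our propagation bound is of Lieb-Robinson type \cite{LR}, written with an analogue of the oscillation seminorm used for interacting particle systems \cite{Liggett}. That repulsions can destroy the face property of $\Om$ was found in \cite[Lemma 9.8]{Mem}. Lemma \ref{lem:smooth} is a form of the quantum substate theorem \cite{JRS}, proved with a construction of Datta and Renner \cite{DR}.

Section \ref{s2} sets up the algebraic framework. Sections \ref{s3} and \ref{s4} treat short-range and long-range models, respectively. The main results are proved in Section \ref{s5}.

\begin{remark}[Scope]\mbox{}\newline
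As in \cite{BPY}, the models are translation-invariant and the mean-field terms are quadratic. We do not consider the higher-order terms allowed in \cite{MFII,MFIII}. The inverse temperature $\beta>0$ is fixed throughout.
\end{remark}

\begin{remark}[Quantum spins]\mbox{}\newline
We write the proofs for fermions. They apply to quantum spins once every element and every state is regarded as even.
\end{remark}

\section{Algebraic Framework for Lattice Fermions}\label{s2}

\subsection{Observables and Their Oscillations}

Let $\mathfrak{L}=\mathbb{Z}^d$ and $\Lambda_L=\{-L,\dots,L\}^d$, and let $\mathrm{S}$ be a finite set. For $I\subseteq\mathfrak{L}$, let $\U_I$ be the CAR algebra with generators $a_{x,\mathrm{s}}$, $x\in I$, $\mathrm{s}\in\mathrm{S}$. The algebra $\U=\U_{\mathfrak{L}}$ is simple and separable. For finite $I$, $\U_I$ is a full matrix algebra, whose elements are called local. Even elements of $\U_I$ commute with $\U_{\mathfrak{L}\setminus I}$. Translations are denoted by $\alpha_x$, and we write
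\[
|A|^2=A^*A,\qquad A_L=|\Lambda_L|^{-1}\sum_{x\in\Lambda_L}\alpha_x(A).
\]

Let $\mathbb{E}_I$ be the conditional expectation onto $\U_I$ preserving the tracial state. It is the orthogonal projection onto the span of the Majorana monomials supported in $I$, so that $\mathbb{E}_I\mathbb{E}_J=\mathbb{E}_{I\cap J}$. Put
\[
\osc_x(A)=\|A-\mathbb{E}_{\mathfrak{L}\setminus\{x\}}A\|,\qquad \Osc(A)=\sum_{x\in\mathfrak{L}}\osc_x(A).
\]
For finite $Z$, telescoping gives $\|A-\mathbb{E}_{\mathfrak{L}\setminus Z}A\|\le\sum_{y\in Z}\osc_y(A)$. Hence
\begin{equation}\label{comm}
\|[h,A]\|\le 2\|h\|\sum_{y\in Z}\osc_y(A)\qquad\text{for even }h\in\U_Z .
\end{equation}

\subsection{Translation-Invariant States}

Let $E_1$ be the set of translation-invariant states, with the weak$^*$ topology. The cyclic representation of a state $\rho$ is $(\mathcal{H}_\rho,\pi_\rho,\Omega_\rho)$. We use the following facts from \cite[Chapter 1]{Mem}.
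\begin{itemize}
\item $E_1$ is a metrizable Choquet simplex of even states. Its extreme points are the \emph{ergodic} states, that is, those $\eta$ with $\eta(|A_L-\eta(A)|^2)\to0$ for all $A$. The unique probability measure on ergodic states with barycenter $\rho$ is denoted by $\mu_\rho$.
\item The entropy density $s(\rho)=\lim_L|\Lambda_L|^{-1}S(\rho|_{\U_{\Lambda_L}})$, where $S$ is the von Neumann entropy, is bounded, affine and upper semi-continuous on $E_1$.
\item Every $\rho\in E_1$ is a limit of ergodic states $\eta_n$ with $s(\eta_n)\to s(\rho)$.
\end{itemize}
Bounded semi-continuous affine functions satisfy the barycentric formula. In particular, $s(\rho)=\int s\,\dd\nu$ for every probability measure $\nu$ on $E_1$ with barycenter $\rho$.

\subsection{Macroscopic Observables}

Let $\mathcal{Q}=\ell^\infty(\mathbb{N};\U)/c_0(\mathbb{N};\U)$. The class $[Y_L]$ of a bounded sequence has norm $\limsup_L\|Y_L\|$. Let $\mathcal{C}\subseteq\mathcal{Q}$ be the $C^*$-algebra generated by the classes of bounded sequences with $\sup_L\Osc(Y_L)<\infty$. Let
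\[
\UU=C(E_1;\U)=C(E_1)\otimes\U .
\]
It contains $\U$ as the constant functions, and it contains the scalar functions $\hat A(\sigma)=\sigma(A)$. A \emph{bulk sequence} $\mathbf{x}=(x_L)$ is a sequence of sites whose distance to $\mathfrak{L}\setminus\Lambda_L$ tends to infinity.

\begin{lemma}[Embedding of state-dependent observables]\label{lem:j}\mbox{}\newline
\emph{(i)} For each bulk sequence there is an injective $*$-homomorphism $j_{\mathbf{x}}:\UU\to\mathcal{C}$ with
\[
j_{\mathbf{x}}(\hat A)=[A_L],\qquad j_{\mathbf{x}}(B)=[\alpha_{x_L}(B)],\qquad A,B\in\U .
\]
It maps $C(E_1)$ into the center of $\mathcal{C}$.\newline
\emph{(ii)} For $F\in\UU$, let $(F^{(L)})$ represent $j_{\mathbf{0}}(F)$, where $\mathbf{0}$ is the constant sequence $x_L=0$. If $\rho\in E_1$, then $\pi_\rho(F^{(L)})$ converges $*$-strongly to an operator $\Pi_\rho(F)\in\pi_\rho(\U)''$. The map $\Pi_\rho$ is a representation of $\UU$, and
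\begin{equation}\label{lift}
\lim_{L\to\infty}\rho(F^{(L)})=\int\eta(F(\eta))\,\mu_\rho(\dd\eta).
\end{equation}
\end{lemma}

\begin{proof}
(i) Since $\Osc(A_L)\le\Osc(A)$ and local elements are dense, the classes in question lie in $\mathcal{C}$. For even $A\in\U_Z$, (\ref{comm}) gives
\[
\|[A_L,Y]\|\le 2|\Lambda_L|^{-1}|Z|\,\|A\|\,\Osc(Y).
\]
For odd local $A$, anticommutation gives $\|A_L^*A_L+A_LA_L^*\|=O(|\Lambda_L|^{-1})$. Thus the classes $[A_L]$ generate a central subalgebra $\mathcal{Z}$ of $\mathcal{C}$.

Composing $A\mapsto[A_L]$ with characters identifies the spectrum of $\mathcal{Z}$ with a closed subset of $E_1$. This subset contains each ergodic $\eta$, because $[Y_L]\mapsto\lim_L\eta(Y_L)$ is then a character of $\mathcal{Z}$. So it equals $E_1$, and $\mathcal{Z}\cong C(E_1)$. We obtain commuting homomorphisms of $C(E_1)$ and $\U$, hence $j_{\mathbf{x}}$. As $\U$ is simple, every nonzero closed ideal of $\UU$ contains a nonzero scalar function. Therefore $j_{\mathbf{x}}$ is injective.

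(ii) By the mean ergodic theorem, $\pi_\rho(A_L)\Omega_\rho$ converges. Since $\|[A_L,B]\|\to0$ for all $B\in\U$, the operators $\pi_\rho(A_L)$ converge strongly, and so do their adjoints. The classes $[Y_L]$ for which $\pi_\rho(Y_L)$ converges $*$-strongly form a $C^*$-algebra, on which the limit is a representation. This algebra contains $j_{\mathbf{0}}(\UU)$. For ergodic $\rho$, $\Pi_\rho(\hat A)$ is the scalar $\rho(A)$, which gives (\ref{lift}). The general case follows by dominated convergence.
\end{proof}

Let $(\rho_L)$ be any sequence of states on $\U$. Since $\UU$ is separable, each subsequence has a further subsequence along which $\varphi(F)=\lim\rho_L(F^{(L)})$ exists for all $F\in\UU$. Like every state on $\UU$, $\varphi$ disintegrates as
\begin{equation}\label{dis}
\varphi(F)=\int\varphi_\sigma(F(\sigma))\,\nu(\dd\sigma),
\end{equation}
with a probability measure $\nu$ on $E_1$ and a measurable family of states $\varphi_\sigma$ on $\U$. We call $\nu$ an \emph{empirical law} of $(\rho_L)$. Its barycenter is the state $A\mapsto\lim\rho_L(A_L)$.

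For scalar $F$ one can take $F^{(L)}\in\U_{\Lambda_L}$. Hence $\nu$ depends only on the restrictions of the $\rho_L$ to $\U_{\Lambda_L}$. States on $\U_{\Lambda_L}$ are always extended to $\U$ by composition with $\mathbb{E}_{\Lambda_L}$. By (\ref{lift}), the empirical law of a constant sequence $\rho\in E_1$ is $\mu_\rho$.

\section{Short-Range Models in Infinite Volume}\label{s3}

\subsection{Interactions}

An interaction is a family of even elements $\Psi_Z\in\U_Z$, indexed by the non-empty finite subsets of $\mathfrak{L}$, with $\Psi_{Z+x}=\alpha_x(\Psi_Z)$. Let $\W$ be the separable Banach space of interactions with
\[
\|\Psi\|_{\W}=\sum_{Z\ni0}|Z|\,\|\Psi_Z\|<\infty ,
\]
and let $\W^{\mathbb{R}}$ be its self-adjoint part. The norms of \cite{BPY} are $\sup_{x,y}\mathbf{F}(x,y)^{-1}\sum_{Z\ni x,y}\|\Psi_Z\|$, for uniformly summable kernels $\mathbf{F}$ with a convolution property. Each of them dominates a multiple of $\|\cdot\|_{\W}$, so all translation-invariant interactions of \cite{BPY} belong to $\W$. Define
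\[
U_L^\Psi=\sum_{Z\subseteq\Lambda_L}\Psi_Z,\qquad
\ee_\Psi=\sum_{Z\ni0}\frac{\Psi_Z}{|Z|},\qquad
\delta_L^\Psi=i[U_L^\Psi,\cdot\,],\qquad
\delta^\Psi=\sum_Z i[\Psi_Z,\cdot\,].
\]
The definitions and (\ref{comm}) give
\begin{equation}\label{bounds}
\|\delta_L^\Psi(A)\|,\ \|\delta^\Psi(A)\|\le2\|\Psi\|_{\W}\,\Osc(A),\qquad \Osc(\ee_\Psi)\le2\|\Psi\|_{\W}.
\end{equation}
For local $A$ and any bulk sequence,
\begin{equation}\label{three}
\big[|\Lambda_L|^{-1}U_L^\Psi\big]=j_{\mathbf{x}}(\widehat{\ee_\Psi}),\qquad
\big[\delta_L^\Psi(\alpha_{x_L}A)\big]=j_{\mathbf{x}}(\delta^\Psi A),\qquad
\big[\delta_L^\Psi(A_L)\big]=j_{\mathbf{x}}(\widehat{\delta^\Psi A}).
\end{equation}
Indeed, these identities are clear for finite-range $\Psi$. Such interactions are dense, and the three sequences depend linearly and boundedly on $\Psi$.

\subsection{Short-Range Dynamics}

\begin{lemma}[Propagation of oscillations]\label{lem:prop}\mbox{}\newline
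Let $H(s)$ be a finite sum of even self-adjoint terms $h_Z(s)\in\U_Z$, continuous in $s$, with $\|h_Z(s)\|\le w_Z$. Assume that $\kappa=4\sup_x\sum_{Z\ni x}|Z|w_Z$ is finite, and set $K(x,y)=4\sum_{Z\ni x,y}w_Z$. If $\partial_sY_s=\pm i[H(s),Y_s]$, then
\[
\osc_x(Y_s)\le\sum_y\big(\mathrm{e}^{|s-t|K}\big)(x,y)\,\osc_y(Y_t),\qquad
\Osc(Y_s)\le\mathrm{e}^{\kappa|s-t|}\,\Osc(Y_t).
\]
\end{lemma}

\begin{proof}
Fix $x$ and write $H=H'+H''$, where $H''$ collects the terms with $Z\ni x$. The map $\mathbb{E}=\mathbb{E}_{\mathfrak{L}\setminus\{x\}}$ commutes with $[H',\cdot\,]$. So $V_s=Y_s-\mathbb{E}Y_s$ satisfies
\[
\partial_sV_s=\pm i[H'(s),V_s]\pm i(\mathrm{id}-\mathbb{E})[H''(s),Y_s].
\]
The first term generates isometries. Variation of constants and (\ref{comm}) give
\[
\osc_x(Y_s)\le\osc_x(Y_t)+\Big|\int_t^s\sum_yK(x,y)\,\osc_y(Y_r)\,\dd r\Big| .
\]
The symmetric kernel $K$ has norm at most $\kappa$ on $\ell^\infty$ and on $\ell^1$, and $\osc_y(Y_r)\le2\|Y_t\|$. Iterating the inequality proves the claim.
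\end{proof}

Call a continuous path $\Psi:\mathbb{R}\to\W^{\mathbb{R}}$ \emph{dominated} if $\|\Psi(s)_Z\|\le w_Z$ for a translation-invariant family $w$ with $\kappa<\infty$. Let $\tau^{L,\Psi}_{t,s}$ be the finite volume evolution, defined by
\[
\partial_t\tau^{L,\Psi}_{t,s}=\tau^{L,\Psi}_{t,s}\circ\delta_L^{\Psi(t)},\qquad
\partial_s\tau^{L,\Psi}_{t,s}=-\delta_L^{\Psi(s)}\circ\tau^{L,\Psi}_{t,s},\qquad \tau^{L,\Psi}_{t,t}=\mathrm{id}.
\]
The next lemma collects standard facts (compare \cite{MFII}) in the form we need.

\begin{lemma}[Non-autonomous dynamics]\label{lem:lin}\mbox{}\newline
Let $\Psi$ and $\Psi'$ be dominated paths, and let $\kappa$ refer to $\Psi$.\newline
\emph{(i)} The maps $\tau^{L,\Psi}_{t,s}$ converge strongly, locally uniformly in $s,t$, to $*$-automorphisms $\tau^\Psi_{t,s}$ commuting with translations. For local $A$, $\partial_t\tau^\Psi_{t,s}(A)=\tau^\Psi_{t,s}(\delta^{\Psi(t)}A)$.\newline
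\emph{(ii)} Let $\lambda_s$ be linear contractions from $\U$ to a Banach space, with $\partial_s\lambda_s(A)=\lambda_s(\delta^{\Psi(s)}A)$ for all local $A$. Then $\lambda_t=\lambda_0\circ\tau^\Psi_{t,0}$.\newline
\emph{(iii)} For $A\in\U$ with $\Osc(A)<\infty$,
\[
\|\tau^{\Psi}_{t,0}(A)-\tau^{\Psi'}_{t,0}(A)\|\le2\mathrm{e}^{\kappa|t|}\,\Osc(A)\,\Big|\int_0^t\|\Psi(s)-\Psi'(s)\|_{\W}\,\dd s\Big| .
\]
\end{lemma}

\begin{proof}
Fix a local $A$ and a bounded time interval. Lemma \ref{lem:prop} gives a summable function $k$, independent of $L,r,t$, with $\osc_y(\tau^{L,\Psi}_{t,r}A)\le k(y)$. By (\ref{comm}) and dominated convergence,
\begin{equation}\label{tail}
\sum_{Z\not\subseteq\Lambda_L}\big\|[\Psi(r)_Z,\tau^{L,\Psi}_{t,r}A]\big\|\le2\sum_yk(y)\sum_{Z\ni y,\ Z\not\subseteq\Lambda_L}w_Z\longrightarrow0 .
\end{equation}
For $L'>L$, the left side bounds the $r$-derivative of $\tau^{L',\Psi}_{r,s}\tau^{L,\Psi}_{t,r}(A)$. This proves convergence, and the inverses $\tau^{L,\Psi}_{s,t}$ converge as well. The same estimate shows that any sequence of finite sets exhausting $\mathfrak{L}$ gives the same limit, whence translation covariance. The differential equation passes to the limit in integral form.

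For (ii), note that (\ref{tail}) also bounds the $r$-derivative of $\lambda_r(\tau^{L,\Psi}_{t,r}A)$ for large $L$. For (iii), differentiate $\tau^{L,\Psi'}_{r,0}\tau^{L,\Psi}_{t,r}(A)$ in $r$ and use (\ref{bounds}) and Lemma \ref{lem:prop}.
\end{proof}

For constant $\Psi\in\W^{\mathbb{R}}$ we write $\tau^\Psi_t=\tau^\Psi_{t,0}$.

\subsection{Equilibrium States and KMS States}

For $\Psi\in\W^{\mathbb{R}}$, let $M_\Psi$ be the set of minimizers on $E_1$ of
\[
f_\Psi(\rho)=\rho(\ee_\Psi)-\beta^{-1}s(\rho).
\]
It is non-empty, compact and convex. By the barycentric formula, every probability measure on $E_1$ with barycenter in $M_\Psi$ is carried by $M_\Psi$.

A state $\rho$ is \emph{KMS} for a group $\tau$ if
\begin{equation}\label{kms}
\int_{\mathbb{R}}\Big(\chi(t-i\beta)\,\rho(A\tau_t(B))-\chi(t)\,\rho(\tau_t(B)A)\Big)\dd t=0
\end{equation}
for all $A,B$ and all Fourier transforms $\chi$ of functions in $C_c^\infty(\mathbb{R})$. A state is \emph{modular} if $\Omega_\rho$ is separating for $\pi_\rho(\U)''$. With $\Delta$ the corresponding modular operator, we then put
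\[
\mathbf{\Lambda}^\rho_t(X)=\Delta^{-it/\beta}X\Delta^{it/\beta},\qquad X\in\pi_\rho(\U)''.
\]
By Takesaki's theorem, this is the unique $\sigma$-weakly continuous automorphism group for which the vector state of $\Omega_\rho$ is KMS. A KMS state for a strongly continuous group $\tau$, on any $C^*$-algebra, is $\tau$-invariant and modular, and $\mathbf{\Lambda}^\rho_t\circ\pi_\rho=\pi_\rho\circ\tau_t$. See \cite[Section 5.3.1]{BR}.

\begin{theorem}[Short-range equivalence -- \cite{Araki,AM}]\label{thm:AM}\mbox{}\newline
For $\Psi\in\W^{\mathbb{R}}$, $M_\Psi$ is the set of translation-invariant KMS states for $\tau^\Psi$.
\end{theorem}

\noindent This is the version stated in \cite[Theorem 3.1]{BPY}.\footnote{Every $\Psi\in\W$ has finite $\mathbf{F}$-norm for some admissible $\mathbf{F}$. Take a strictly positive symmetric probability $p$ on $\mathbb{Z}^d$ dominating a multiple of $y\mapsto\sum_{Z\ni0,y}\|\Psi_Z\|$. Then $G=\sum_{n\ge0}(n+1)^{-2}p^{*n}$ is summable, is maximal at $0$, and satisfies $G*G\le CG$. So $\mathbf{F}(x,y)=G(x-y)/G(0)$ will do.} We shall use a well-known consequence.

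\begin{corollary}[An equilibrium state determines the dynamics]\label{cor:rigid}\mbox{}\newline
If $M_\Psi\cap M_{\Psi'}\neq\emptyset$, then $\tau^\Psi=\tau^{\Psi'}$ and $M_\Psi=M_{\Psi'}$.
\end{corollary}

\begin{proof}
For $\eta$ in the intersection, $\pi_\eta\circ\tau_t^\Psi=\mathbf{\Lambda}_t^\eta\circ\pi_\eta=\pi_\eta\circ\tau_t^{\Psi'}$, and $\pi_\eta$ is faithful because $\U$ is simple. Now apply Theorem \ref{thm:AM}.
\end{proof}

\section{Long-Range Models in Infinite Volume}\label{s4}

\subsection{Models and Approximating Interactions}

A \emph{model} is a pair $\mm=(\Phi,\ma)$, where $\Phi\in\W^{\mathbb{R}}$ and $\ma$ is a finite signed Borel measure carried by a ball $\{\|\Psi\|_{\W}\le R\}$. This includes the whole space $\mathcal{M}_1$ of \cite{BPY}. In the Jordan decomposition $\ma=\ma_+-\ma_-$, the part $\ma_+$ is repulsive and $\ma_-$ is attractive. The model is fixed from now on. Its Hamiltonians and finite volume dynamics are
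\[
U_L^{\mm}=U_L^\Phi+\frac1{|\Lambda_L|}\int|U_L^\Psi|^2\,\ma(\dd\Psi),\qquad
\tau_t^L(A)=\mathrm{e}^{itU_L^{\mm}}A\,\mathrm{e}^{-itU_L^{\mm}} .
\]
We write $\delta_L^{\mm}=i[U_L^{\mm},\cdot\,]$, and $\gamma_L$ denotes the Gibbs state of $U_L^{\mm}$. It is KMS for $\tau^L$ on all of $\U$.

For $\sigma\in E_1$, define the order parameter $c_\sigma(\Psi)=\sigma(\ee_\Psi)$ and the approximating interaction
\[
\Phi^\sigma=\Phi+\int\big(\overline{c_\sigma(\Psi)}\,\Psi+c_\sigma(\Psi)\,\Psi^*\big)\,\ma(\dd\Psi)\in\W^{\mathbb{R}} .
\]
The map $\sigma\mapsto\Phi^\sigma$ is continuous by dominated convergence. All the $\Phi^\sigma$ are dominated by the single family $w_Z=\|\Phi_Z\|+2R\int\|\Psi_Z\|\,|\ma|(\dd\Psi)$.

\subsection{Long-Range Dynamics}

Given a continuous path $t\mapsto\sigma_t$ in $E_1$, write $\theta_t^\sigma=\tau^\Psi_{t,0}$ for $\Psi(s)=\Phi^{\sigma_s}$. The \emph{self-consistency equation} with initial state $\sigma$ is
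\begin{equation}\label{sc}
\sigma_t=\sigma\circ\theta_t^\sigma,\qquad t\in\mathbb{R}.
\end{equation}

\begin{theorem}[Norm approximation of the long-range dynamics]\label{thm:dyn}\mbox{}\newline
For every $\sigma\in E_1$, Equation (\ref{sc}) has a unique continuous solution. The formula
\[
\TT_t(F)(\sigma)=\theta_t^\sigma(F(\sigma_t))
\]
defines a strongly continuous group of $*$-automorphisms of $\UU$. The automorphisms $\bar\tau_t[Y_L]=[\tau_t^L(Y_L)]$ of $\mathcal{Q}$ satisfy
\begin{equation}\label{inter}
\bar\tau_t\circ j_{\mathbf{x}}=j_{\mathbf{x}}\circ\TT_t
\end{equation}
for every bulk sequence. In particular, $\|\tau_t^L(A)-(\TT_tA)^{(L)}\|\to0$ for all $A\in\U$.
\end{theorem}

\begin{proof}
\emph{Step 1: uniqueness and stability.} Let $\sigma_t$ and $\sigma'_t$ be solutions, and set $u(t)=\|\Phi^{\sigma_t}-\Phi^{\sigma'_t}\|_{\W}$. By Lemma \ref{lem:lin} (iii) and (\ref{bounds}), for $0\le t\le T$,
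\[
u(t)\le2R\int\big|(\sigma-\sigma')(\theta_t^\sigma\ee_\Psi)\big|\,|\ma|(\dd\Psi)+C_T\int_0^tu(s)\,\dd s .
\]
Gronwall's lemma gives uniqueness. With dominated convergence it also gives $\int_0^Tu\to0$ as $\sigma'\to\sigma$. Then $\theta_t^{\sigma'}\to\theta_t^\sigma$ strongly and $\sigma'_t\to\sigma_t$. Negative times are treated alike. So, once existence is known, $\TT_t$ maps $\UU$ into $\UU$.

\emph{Step 2: the dynamics on $\mathcal{C}$.} Write $U_L^{\mm}=\sum_{X\subseteq\Lambda_L}h_X$ with the even self-adjoint terms
\[
h_X=\Phi_X+\frac{1}{|\Lambda_L|}\sum_{Z\cup Z'=X}\int\Psi_Z^*\Psi_{Z'}\,\ma(\dd\Psi).
\]
Using $|X|\le|Z|+|Z'|$, we find
\[
\sup_x\sum_{X\ni x}|X|\,\|h_X\|\le\|\Phi\|_{\W}+4R^2|\ma|(\W).
\]
By Lemma \ref{lem:prop} and (\ref{comm}), there is a constant $C$, independent of $L$, with
\[
\Osc(\tau_t^LY)\le\mathrm{e}^{C|t|}\Osc(Y),\qquad\|\delta_L^{\mm}Y\|\le C\,\Osc(Y).
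\]
The first bound shows that $\bar\tau_t$ preserves $\mathcal{C}$. The second shows that
\[
\lim_{t\downarrow0}\ \limsup_{L}\ \sup_{|s|\le t}\|\tau_s^L(Y_L)-Y_L\|=0
\]
for the generators of $\mathcal{C}$, hence for all $[Y_L]\in\mathcal{C}$. Thus $\bar\tau$ is strongly continuous on $\mathcal{C}$. Moreover, from $\tau_t^LY_L-Y_L=\int_0^t\tau_s^L(\delta_L^{\mm}Y_L)\,\dd s$ we get
\begin{equation}\label{der}
\partial_t\bar\tau_t[Y_L]=\bar\tau_t[\delta_L^{\mm}Y_L]
\end{equation}
whenever $(\delta_L^{\mm}Y_L)$ is bounded and its class lies in $\mathcal{C}$.

The Leibniz rule gives
\[
\delta_L^{\mm}(Y)=\delta_L^\Phi(Y)+\frac{1}{|\Lambda_L|}\int\Big((U_L^{\Psi})^*\,\delta_L^\Psi(Y)+\delta_L^{\Psi^*}(Y)\,U_L^\Psi\Big)\ma(\dd\Psi).
\]
For $Y=\alpha_{x_L}A$ or $Y=A_L$ with $A$ local, this is a Bochner integral in $\ell^\infty(\mathbb{N};\U)$, so it commutes with the quotient map. By (\ref{three}),
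\begin{equation}\label{gen}
[\delta_L^{\mm}(\alpha_{x_L}A)]=j_{\mathbf{x}}\big(\sigma\mapsto\delta^{\Phi^\sigma}A\big),\qquad
[\delta_L^{\mm}(A_L)]=j_{\mathbf{x}}\big(\sigma\mapsto\sigma(\delta^{\Phi^\sigma}A)\big).
\end{equation}

\emph{Step 3: irreducible representations.} Let $\pi$ be an irreducible representation of $\mathcal{C}$. Automorphisms preserve the center, so $\pi\circ\bar\tau_t\circ j_{\mathbf{x}}$ maps $C(E_1)$ to scalars. Hence there are a point $\sigma_t\in E_1$ and a representation $\lambda_t$ of $\U$ such that
\[
\pi\circ\bar\tau_t\circ j_{\mathbf{x}}(F)=\lambda_t(F(\sigma_t)),\qquad F\in\UU .
\]
The path $\sigma_t$ is continuous by Step 2. For local $A$, (\ref{der}) and (\ref{gen}) give
\[
\partial_t\sigma_t(A)=\sigma_t(\delta^{\Phi^{\sigma_t}}A),\qquad
\partial_t\lambda_t(A)=\lambda_t(\delta^{\Phi^{\sigma_t}}A).
\]
By Lemma \ref{lem:lin} (ii), $\sigma_t$ solves (\ref{sc}) with $\sigma=\sigma_0$, and $\lambda_t=\lambda_0\circ\theta_t^\sigma$.

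Every character of $j_{\mathbf{x}}(C(E_1))$ extends to a pure state of $\mathcal{C}$. So every $\sigma\in E_1$ occurs as some $\sigma_0$, which proves existence. Finally,
\[
\pi\circ\bar\tau_t\circ j_{\mathbf{x}}(F)=\lambda_0\big(\theta_t^\sigma(F(\sigma_t))\big)=\pi\circ j_{\mathbf{x}}(\TT_tF).
\]
Irreducible representations separate the points of $\mathcal{C}$, so (\ref{inter}) holds. Since $j_{\mathbf{x}}$ is isometric, $\TT$ inherits the group property and strong continuity from $\bar\tau$.
\end{proof}

Together with Lemma \ref{lem:j} (ii), this gives the following statement.

\begin{corollary}[Limit dynamics in cyclic representations]\label{cor:strong}\mbox{}\newline
For all $\rho\in E_1$, $A\in\U$ and $t\in\mathbb{R}$, $\pi_\rho(\tau_t^L(A))\to\Pi_\rho(\TT_tA)$ $*$-strongly.
\end{corollary}

\subsection{Generalized Equilibrium States}

Put $q(c)=\int|c|^2\dd\ma$, and define
\[
g(\sigma)=f_\Phi(\sigma)+q(c_\sigma),\qquad f_{\mm}(\rho)=\int g\,\dd\mu_\rho .
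\]
The function $g$ is bounded and lower semi-continuous. Let $g_*$ be its minimum and $\hat M$ its compact set of minimizers. The function $f_{\mm}$ is affine. By (\ref{three}),
\begin{equation}\label{energy}
\big[|\Lambda_L|^{-1}U_L^{\mm}\big]=j_{\mathbf{0}}\big(\sigma\mapsto\sigma(\ee_\Phi)+q(c_\sigma)\big).
\end{equation}
Consequently, by (\ref{lift}), the finite volume free energy density
\[
\mathcal{F}_L(\rho)=|\Lambda_L|^{-1}\big(\rho(U_L^{\mm})-\beta^{-1}S(\rho|_{\U_{\Lambda_L}})\big)
\]
tends to $f_{\mm}(\rho)$ for $\rho\in E_1$. So $f_{\mm}$ is the free energy density of \cite{Mem,BPY}.

Let $M$ be the possibly empty set of minimizers of $f_{\mm}$. Let $\Om$ be the set of \emph{generalized equilibrium states}, that is, of limits of minimizing sequences for $f_{\mm}$. It is compact and convex. We also set
\[
\Sig=\{\sigma\in E_1:\sigma\in M_{\Phi^\sigma}\},\qquad \mathbf{M}=\bigcup_{\sigma\in\hat M}M_{\Phi^\sigma}.
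\]
The non-negative function $(\sigma,\eta)\mapsto f_{\Phi^\sigma}(\eta)-\min f_{\Phi^\sigma}$ is lower semi-continuous. Hence $\Sig$, $\mathbf{M}$ and
\[
\mathcal{G}=\{(\sigma,\eta)\in\hat M\times E_1:\eta\in M_{\Phi^\sigma}\}
\]
are compact. States in $\Sig$ are invariant under their own approximating dynamics, by Theorem \ref{thm:AM}. Uniqueness in (\ref{sc}) therefore gives
\begin{equation}\label{fixed}
\sigma_t=\sigma,\qquad\theta_t^\sigma=\tau_t^{\Phi^\sigma}\qquad\text{for }\sigma\in\Sig .
\end{equation}
Expanding the square in $q$ yields
\begin{equation}\label{quad}
g(\eta)-g(\sigma)=f_{\Phi^\sigma}(\eta)-f_{\Phi^\sigma}(\sigma)+q(c_\eta-c_\sigma),\qquad\sigma,\eta\in E_1 .
\end{equation}

In the next proposition, (i), (ii) and the pressure formula are from \cite{Mem}, and (iii) is from \cite[Theorem 4.7]{BPY}. We include the short proofs. The relative entropy on $\U_{\Lambda_L}$ is written $S(\cdot\,|\,\cdot)$.

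\begin{proposition}[Structure of equilibrium states]\label{prop:static}\mbox{}\newline
\emph{(i)} $\inf f_{\mm}=g_*$, $M=\{\rho\in E_1:\mu_\rho(\hat M)=1\}$ and $\Om=\overline{\mathrm{co}}\,\hat M$. If $(\rho_n)$ is a minimizing sequence, every weak limit point of $(\mu_{\rho_n})$ is carried by $\hat M$.\newline
\emph{(ii)} $\hat M\subseteq\Sig$.\newline
\emph{(iii)} $\mu_\omega(\mathbf{M})=1$ for all $\omega\in\Om$.\newline
\emph{(iv)} $\mathcal{F}_L(\gamma_L)\to g_*$. If $\rho_L$ are even states on $\U_{\Lambda_L}$ with $S(\rho_L|\gamma_L)=o(|\Lambda_L|)$, then all their empirical laws are carried by $\hat M$.
\end{proposition}

\begin{proof}
(i) Clearly $f_{\mm}\ge g_*$. Each $\sigma\in\hat M$ is a limit of ergodic states $\eta_n$ with $s(\eta_n)\to s(\sigma)$, and then $f_{\mm}(\eta_n)=g(\eta_n)\to g_*$. This gives $\inf f_{\mm}=g_*$, the formula for $M$, and $\overline{\mathrm{co}}\,\hat M\subseteq\Om$. If $(\rho_n)$ is minimizing and $\mu_{\rho_n}\to\nu$ weakly, then $\int g\,\dd\nu\le g_*$ by semi-continuity, so $\nu(\hat M)=1$. The barycenter of $\nu$ is $\lim\rho_n$. This proves the reverse inclusion.

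(ii) Let $\sigma\in\hat M$ and $\eta\in E_1$. Apply (\ref{quad}) to the pair $\sigma$ and $(1-u)\sigma+u\eta$, divide by $u$, and let $u\downarrow0$. The result is $f_{\Phi^\sigma}(\eta)\ge f_{\Phi^\sigma}(\sigma)$.

(iii) Write $\omega=\int\sigma\,\nu(\dd\sigma)$ with $\nu(\hat M)=1$. Equation (\ref{lift}) and dominated convergence give $\mu_\omega=\int\mu_\sigma\,\nu(\dd\sigma)$. By (ii), $\mu_\sigma$ is carried by $M_{\Phi^\sigma}\subseteq\mathbf{M}$.

(iv) We have
\begin{equation}\label{relent}
S(\rho|\gamma_L)=\beta|\Lambda_L|\big(\mathcal{F}_L(\rho)-\mathcal{F}_L(\gamma_L)\big)\ge0 .
\end{equation}
Taking $\rho\in E_1$ gives $\limsup_L\mathcal{F}_L(\gamma_L)\le g_*$.

Now let $(\rho_L)$ be any sequence of even states, and pass to a subsequence with empirical law $\nu$. Let $\bar\rho_L(A)=\rho_L(A_L)$, and let $\bar\rho=\lim\bar\rho_L$ be the barycenter of $\nu$. Tile $\Lambda_L$, up to a boundary layer, by translates of $\Lambda_n$, and average over the $|\Lambda_n|$ positions of the tiling. Subadditivity \cite{AM} and concavity of the entropy give, for fixed $n$,
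\[
|\Lambda_L|^{-1}S(\rho_L)\le|\Lambda_n|^{-1}S(\bar\rho_L|_{\U_{\Lambda_n}})+O(L^{-1}).
\]
Letting $L$ and then $n$ tend to infinity, we get $\limsup|\Lambda_L|^{-1}S(\rho_L)\le s(\bar\rho)=\int s\,\dd\nu$. With (\ref{energy}) it follows that
\[
\liminf\mathcal{F}_L(\rho_L)\ge\int g\,\dd\nu\ge g_*
\]
along the subsequence. The choice $\rho_L=\gamma_L$ proves the first claim. The second then follows from (\ref{relent}).
\end{proof}

\section{Main Results: KMS Characterizations of Equilibrium}\label{s5}

We start with an observation used several times. Let $\varphi$ be a state on $\UU$, disintegrated as in (\ref{dis}).\medskip

\noindent\textbf{Fiber principle.} \emph{Suppose that (\ref{kms}) holds for $\varphi$ and $\TT$ on all pairs $(pA,B)$ with $p\in C(E_1)$ and $A,B\in\U$. Then, for $\nu$-almost all $\sigma$, it holds for $\varphi_\sigma$ and $\theta^\sigma$ on all pairs in $\U$. Conversely, if $\nu(\Sig)=1$ and almost every $\varphi_\sigma$ is KMS for $\tau^{\Phi^\sigma}$, then $\varphi$ is KMS for $\TT$.}\medskip

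\noindent For the first part, use Fubini's theorem and the arbitrariness of $p$, and let $A,B,\chi$ run through countable dense sets. The second part follows from (\ref{fixed}) and Fubini's theorem.

\subsection{KMS States in Their Own Cyclic Representation}

\begin{definition}[Self-consistently KMS and Bogoliubov states -- \cite{BPY}]\mbox{}\newline
Let $\KK$ be the set of $\rho\in E_1$ with $\mu_\rho(\Sig)=1$. Let $\BB$ be the set of $\rho\in E_1$ such that, for $\mu_\rho$-almost all $\eta$, there is $\sigma\in\hat M$ with $c_\eta=c_\sigma$ in $L^2(|\ma|)$.
\end{definition}

\noindent These are the sets of \cite[Definitions 5.1 and 5.2]{BPY}. For $\KK$ this is Theorem \ref{thm:AM}. For $\BB$, the functions $c_\sigma$ with $\sigma\in\hat M$ are exactly the optimal solutions of the gap equations, by \cite[Theorem 2.39]{Mem}.

\begin{theorem}[Global and self-consistent KMS conditions coincide]\label{thm:K}\mbox{}\newline
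For every model and every $\rho\in E_1$, the following are equivalent.\newline
\emph{(a)} For all $A,B,\chi$, the left side of (\ref{kms}) with $\tau=\tau^L$ tends to $0$ as $L\to\infty$.\newline
\emph{(b)} $\rho\in\KK$.\newline
\emph{(c)} $\rho$ is modular, and $\pi_\rho(\tau_t^L(A))\to\mathbf{\Lambda}^\rho_t(\pi_\rho(A))$ $*$-strongly for all $A\in\U$ and $t\in\mathbb{R}$.
\end{theorem}

\begin{proof}
Let $\varphi(F)=\int\eta(F(\eta))\,\mu_\rho(\dd\eta)$. By Lemma \ref{lem:j}, $(\mathcal{H}_\rho,\Pi_\rho,\Omega_\rho)$ is the cyclic representation of $\varphi$, and $\Pi_\rho(\UU)''=\pi_\rho(\U)''$.

Assume (a). By Corollary \ref{cor:strong}, (\ref{kms}) holds for $\varphi$ and $\TT$ on pairs $(A,B)$ in $\U$. Its left side is a weakly continuous function of the operator $\pi_\rho(A)$, so it also holds on the pairs $(pA,B)$. By the fiber principle, almost every $\eta$ satisfies (\ref{kms}) with $\theta^\eta$.

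Fix such an $\eta$ and take $A=1$. The Fourier transform of the bounded continuous function $t\mapsto\eta_t(B)$ is then annihilated by a function of the form $\mathrm{e}^{\pm\beta k}-1$, whose only real zero is simple and located at $k=0$. So $\eta_t(B)$ is constant. Hence $\eta_t=\eta$ and $\theta^\eta=\tau^{\Phi^\eta}$. Theorem \ref{thm:AM} gives $\eta\in\Sig$, which proves (b).

Assume (b). By the fiber principle, $\varphi$ is KMS for $\TT$. Thus $\rho$ is modular and $\mathbf{\Lambda}_t^\rho\circ\Pi_\rho=\Pi_\rho\circ\TT_t$. Corollary \ref{cor:strong} now gives (c). Finally, (c) implies (a) by Takesaki's theorem and dominated convergence.
\end{proof}

The conclusion of \cite[Proposition 5.7 and Theorem 5.8]{BPY} is that the dynamics converges $\sigma$-weakly to an automorphism group of $\pi_\rho(\U)''$ for which $\rho$ is KMS. This follows from (c) and implies (a). The next theorem therefore determines exactly when that conclusion holds.

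\begin{theorem}[Generalized equilibrium states that are KMS]\label{thm:M}\mbox{}\newline
\emph{(i)} For every model, $\Om\cap\KK=\Om\cap\BB=\KK\cap\BB=M$.\newline
\emph{(ii)} $\Om\subseteq\KK$ if and only if $\Om=M$, and this holds if and only if $\Om$ is a face of $E_1$.\newline
\emph{(iii)} The conditions in \emph{(ii)} hold if $c_\eta=c_\sigma$ in $L^2(\ma_+)$ for all $(\sigma,\eta)\in\mathcal{G}$. This covers all purely attractive and all simple models.\newline
\emph{(iv)} If $\ma_-=0$, then $\KK=M$.
\end{theorem}

\begin{proof}
(i) Proposition \ref{prop:static} gives $M\subseteq\Om\cap\KK\cap\BB$. For the reverse inclusions we show that almost every ergodic component $\eta$ lies in $\hat M$.

Consider a state in $\Om\cap\KK$. Almost surely, $\eta\in M_{\Phi^\eta}$ and $\eta\in M_{\Phi^\sigma}$ for some $\sigma\in\hat M$. By Corollary \ref{cor:rigid}, $M_{\Phi^\eta}=M_{\Phi^\sigma}$, and this set contains both $\sigma$ and $\eta$. Applying (\ref{quad}) in both orders gives
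\[
g(\eta)-g(\sigma)=q(c_\eta-c_\sigma)=g(\sigma)-g(\eta).
\]
Hence $g(\eta)=g_*$.

Consider now a state in $\Om\cap\BB$ or in $\KK\cap\BB$. Almost surely, $\eta\in M_{\Phi^{\sigma'}}$ for some $\sigma'\in E_1$, and $c_\eta=c_\sigma$ for some $\sigma\in\hat M$. Since the order parameters agree,
\[
g(\eta)-g(\sigma)=f_\Phi(\eta)-f_\Phi(\sigma)=f_{\Phi^{\sigma'}}(\eta)-f_{\Phi^{\sigma'}}(\sigma)\le0 .
\]

(ii) The first equivalence follows from (i). The set $M$ is a face because $f_{\mm}$ is affine. Conversely, let $\Om$ be a face. Its extreme points are then ergodic, and they lie in $\hat M$ by Milman's theorem. So a Choquet measure of $\omega$ in $\Om$ equals $\mu_\omega$ and is carried by $\hat M$. Thus $\omega\in M$.

(iii) For $(\sigma,\eta)\in\mathcal{G}$, (\ref{quad}) gives $g(\eta)-g(\sigma)=q(c_\eta-c_\sigma)\le0$. So $\mathbf{M}\subseteq\hat M$, and Proposition \ref{prop:static} (iii) yields $\Om=M$. Purely attractive models have $\ma_+=0$, and simple models have $\eta=\sigma$ on $\mathcal{G}$.

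(iv) Here $q\ge0$, so (\ref{quad}) gives $\Sig\subseteq\hat M$.
\end{proof}

\subsection{A Model without KMS States}\label{sec:ex}

Let $d=2$ and $\{1,2\}\subseteq\mathrm{S}$. At a site $x$, consider the Majorana operators
\[
b_1=a_{x,1}+a_{x,1}^*,\qquad b_2=i(a_{x,1}-a_{x,1}^*),\qquad b_3=a_{x,2}+a_{x,2}^* .
\]
The even elements $S_x^1=-ib_2b_3$, $S_x^2=-ib_3b_1$, $S_x^3=-ib_1b_2$ satisfy the Pauli relations. Let $\Phi$ be the Ising interaction, whose only terms are $\Phi_{\{x,y\}}=-S^3_xS^3_y$ for nearest neighbors. Take $\beta$ above the critical value, and let $m_\beta>0$ be the spontaneous magnetization.

We first determine $M_\Phi$. Let $\mathbb{E}_{\mathcal{D}}$ be the trace-preserving conditional expectation onto the commutative algebra $\mathcal{D}$ generated by the $S_x^3$. A local unitary commuting with $\mathcal{D}$ is fixed by $\tau^\Phi$, so conjugation by it preserves every KMS state. Averaging over all such unitaries in $\U_{\Lambda_L}$ shows that each $\rho\in M_\Phi$ satisfies $\rho=\rho\circ\mathbb{E}_{\mathcal{D}}$.

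On states of this form, $f_\Phi$ is the classical Ising free energy density plus a constant. Its minimizers are the translation-invariant Gibbs measures, which are the mixtures of the plus and minus phases \cite{MM,Aiz}. Thus $M_\Phi$ is a segment with ergodic endpoints $\omega_\pm$, and
\[
\omega_\pm(S_0^3)=\pm m_\beta,\qquad\omega_\pm(S_0^1)=\omega_\pm(S_0^2)=0 .
\]
Let $\Psi$ be the on-site interaction $\Psi_{\{x\}}=\cos\vartheta\,S_x^1+\sin\vartheta\,S_x^3$, and let $\ma$ be the unit point mass at $\Psi$. The Hamiltonian is
\[
U_L^{\mm}=-\sum_{\langle x,y\rangle\subseteq\Lambda_L}S_x^3S_y^3+\frac1{|\Lambda_L|}\Big(\sum_{x\in\Lambda_L}\big(\cos\vartheta\,S_x^1+\sin\vartheta\,S_x^3\big)\Big)^2 .
\]

\begin{theorem}[Failure of the KMS property and of stationarity]\label{thm:ex}\mbox{}\newline
\emph{(i)} If $0<\vartheta<\pi/2$, then $\KK=M=\emptyset$ and $\Om=\{\omega_0\}$, where $\omega_0=(\omega_++\omega_-)/2$. Moreover,
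\[
\frac{\dd}{\dd t}\Big|_{t=0}\ \lim_{L\to\infty}\omega_0(\tau_t^L(S_0^2))=-2m_\beta^2\sin2\vartheta\neq0 .
\]
\emph{(ii)} If $\vartheta=0$, then $\Om=\KK=M_\Phi$, although the model is neither purely attractive nor simple.
\end{theorem}

\begin{proof}
We have $g(\sigma)=f_\Phi(\sigma)+\sigma(\Psi_{\{0\}})^2$, and $\omega_0$ minimizes both terms. So $\hat M$ consists of the $\sigma\in M_\Phi$ with $\sigma(\Psi_{\{0\}})=0$.

For $\vartheta=0$ this gives $\hat M=M_\Phi$, which is a face. Then (ii) follows from Theorem \ref{thm:M}. The model is not simple because $\Phi^\sigma=\Phi$ on $\hat M$.

For $0<\vartheta<\pi/2$ we get $\Om=\hat M=\{\omega_0\}$. As $\omega_0$ is not ergodic, $M=\emptyset$, and $\KK=\emptyset$ by Theorem \ref{thm:M} (iv). By Theorem \ref{thm:dyn} and (\ref{lift}), the limit in the statement equals $\frac12\sum_\pm\omega_\pm(\theta_t^{\omega_\pm}S_0^2)$. Now $\omega_\pm\circ\delta^\Phi=0$ and
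\[
\Phi^{\omega_\pm}=\Phi\pm2m_\beta\sin\vartheta\,\Psi,\qquad
\delta^\Psi(S_0^2)=2\sin\vartheta\,S_0^1-2\cos\vartheta\,S_0^3 .
\]
Hence both $\omega_\pm(\theta_t^{\omega_\pm}S_0^2)$ have derivative $-4m_\beta^2\sin\vartheta\cos\vartheta$ at $t=0$.
\end{proof}

\subsection{Equivalence with the Variational Principle}

\begin{definition}[Asymptotically KMS sequences]\mbox{}\newline
The \emph{KMS defect} of a faithful state $\rho$ on $\U_{\Lambda_L}$ is
\[
\mathrm{D}_L(\rho)=\sup_{0\neq A\in\U_{\Lambda_L}}\bigg|\ln\frac{\rho\big(|\tau^L_{i\beta/2}(A)|^2\big)}{\rho(AA^*)}\bigg| .
\]
A sequence of even faithful states $\rho_L$ on $\U_{\Lambda_L}$ is \emph{asymptotically KMS} if $\mathrm{D}_L(\rho_L)=o(|\Lambda_L|)$.
\end{definition}

\noindent By polarization, $\mathrm{D}_L(\rho)=0$ is the usual KMS condition. In particular, $\mathrm{D}_L(\gamma_L)=0$.

\begin{lemma}[KMS defect and relative entropy]\label{lem:smooth}\mbox{}\newline
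\emph{(i)} With $\epsilon=\mathrm{D}_L(\rho)$, one has $\mathrm{e}^{-\epsilon}\gamma_L\le\rho\le\mathrm{e}^{\epsilon}\gamma_L$. In particular, $S(\rho|\gamma_L)\le\mathrm{D}_L(\rho)$.\newline
\emph{(ii)} For every even state $\rho$ on $\U_{\Lambda_L}$ and every $r>0$, there is an even faithful state $\rho'$ on $\U_{\Lambda_L}$ with
\[
\mathrm{D}_L(\rho')\le2r,\qquad\|\rho-\rho'\|\le4\sqrt{2\,(S(\rho|\gamma_L)+\ln2)/r}+2\mathrm{e}^{-r}.
\]
\end{lemma}

\begin{proof}
Let $D$ and $G$ be the density matrices of $\rho$ and $\gamma_L$. Then $\tau^L_{i\beta/2}(A)=G^{1/2}AG^{-1/2}$.

(i) Put $k(u)=\langle u,Du\rangle/\langle u,Gu\rangle$. For $A=|u\rangle\langle G^{1/2}v|$, the quotient in the definition of $\mathrm{D}_L$ equals $k(v)/k(u)$. Since $\Tr D=\Tr G$, we have $\min k\le1\le\max k$. Therefore $\mathrm{e}^{-\epsilon}\le k\le\mathrm{e}^{\epsilon}$. The entropy bound follows from the operator monotonicity of the logarithm.

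(ii) Let $\lambda=\mathrm{e}^r$. Let $N$ be the positive part of $D-\lambda G$, and let $P$ be its support projection. Then $\Tr(GP)\le\lambda^{-1}$. Monotonicity of the relative entropy under the measurement $\{P,1-P\}$ gives $S(\rho|\gamma_L)\ge r\,\Tr(DP)-\ln2$. So
\[
\Tr N\le\Tr(DP)\le\zeta:=(S(\rho|\gamma_L)+\ln2)/r .
\]
Following \cite{DR}, define the contraction $T=(\lambda G)^{1/2}(\lambda G+N)^{-1/2}$ and put $D_1=TDT^*$. Since $D\le\lambda G+N$, we have $D_1\le\lambda G$. Also $|1-T|^2\le2(1-\mathrm{Re}\,T)$, whence
\begin{align*}
\|(1-T)D^{1/2}\|_2^2&\le2\,\Tr\big((1-\mathrm{Re}\,T)(\lambda G+N)\big)\\
&=2\,\Tr(\lambda G+N)-2\,\Tr\big((\lambda G)^{1/2}(\lambda G+N)^{1/2}\big)\le2\,\Tr N .
\end{align*}
The last step uses the operator monotonicity of the square root. It follows that
\[
\|D-D_1\|_1\le2\|(1-T)D^{1/2}\|_2\le2\sqrt{2\zeta}.
\]
Let $\rho'$ have the density matrix
\[
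(1-\lambda^{-1})\big(D_1+(1-\Tr D_1)G\big)+\lambda^{-1}G .
\]
This state is even, and $\|\rho-\rho'\|\le4\sqrt{2\zeta}+2\lambda^{-1}$. It satisfies $\lambda^{-1}\gamma_L\le\rho'\le\lambda\gamma_L$. Since $\mathrm{D}_L(\gamma_L)=0$, we conclude that $\mathrm{D}_L(\rho')\le2r$.
\end{proof}

\begin{theorem}[Equivalence for every model]\label{thm:eq}\mbox{}\newline
Let $\mm$ be any model and $\omega\in E_1$.\newline
\emph{(i)} $\omega\in\Om$ if and only if there is an asymptotically KMS sequence with $\rho_L(A_L)\to\omega(A)$ for all $A\in\U$.\newline
\emph{(ii)} $\omega\in M$ if and only if there is an asymptotically KMS sequence with $\|(\rho_L-\omega)|_{\U_{\Lambda_L}}\|\to0$.
\end{theorem}

\begin{proof}
Let $(\rho_L)$ be asymptotically KMS, and let $\nu$ be one of its empirical laws. Then $\nu(\hat M)=1$, by Lemma \ref{lem:smooth} (i) and Proposition \ref{prop:static} (iv). In case (i), $\omega$ is the barycenter of $\nu$, so $\omega\in\overline{\mathrm{co}}\,\hat M=\Om$. In case (ii), $\nu=\mu_\omega$, so $\omega\in M$.

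Conversely, let $\omega_n\to\omega$ be a minimizing sequence. If $\omega\in M$, take $\omega_n=\omega$. Choose $n(L)\to\infty$ so slowly that $\mathcal{F}_L(\omega_{n(L)})\to g_*$. By (\ref{relent}) and Proposition \ref{prop:static} (iv),
\[
\xi_L:=S(\omega_{n(L)}|\gamma_L)=o(|\Lambda_L|).
\]
Apply Lemma \ref{lem:smooth} (ii) to $\omega_{n(L)}$ with $r=\sqrt{(\xi_L+1)|\Lambda_L|}$. This gives an asymptotically KMS sequence with $\|(\rho_L-\omega_{n(L)})|_{\U_{\Lambda_L}}\|\to0$, which proves (ii). Since $\omega_{n(L)}(A_L)=\omega_{n(L)}(A)\to\omega(A)$, it also proves (i).
\end{proof}

\begin{remark}[Weak Gibbs states]\mbox{}\newline
For $\ma=0$, the restrictions of $\omega$ itself are asymptotically KMS exactly when $\omega$ is weak Gibbs along the cubes $\Lambda_L$. Pettinari \cite{Pet} and Wesle \cite{Wes} have shown that equilibrium states of finite-range quantum spin systems need not be weak Gibbs. So the small correction in Theorem \ref{thm:eq} (ii) cannot be omitted for quantum spins, even without mean-field terms.
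\end{remark}

\begin{proposition}[Optimality of the tolerance]\label{prop:opt}\mbox{}\newline
\emph{(i)} For every $\epsilon>0$, there are a model and a state $\omega\in E_1\setminus\Om$ whose restrictions satisfy $\mathrm{D}_L\le\epsilon|\Lambda_L|$ for all $L$.\newline
\emph{(ii)} For every positive sequence $\epsilon_L\to0$, there are a model and a state $\omega\in M$ such that
\[
\limsup_{L\to\infty}\frac{\mathrm{D}_L(\rho_L)}{\epsilon_L|\Lambda_L|}=\infty
\]
for all faithful states $\rho_L$ with $\rho_L(A_L)\to\omega(A)$, $A\in\U$.
\end{proposition}

\begin{proof}
(i) For $\mm=0$, the tracial state is the only element of $\Om$. Take for $\omega$ the product of an even one-site state that is close to, but different from, the normalized trace.

(ii) We use the Ising interaction $\Phi$ of Section \ref{sec:ex}. Put $n_0=1$. Choose $L_k$ and $n_k=2L_k+1$ recursively so that $\epsilon_{L_k}\le4^{-k}$ and $n_{k-1}\le4^{-k}L_k$. Define $\Theta\in\W^{\mathbb{R}}$ by the terms
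\[
\Theta_{\{x\}}=-S_x^3,\qquad\Theta_{\{x,x+(n_k,0)\}}=2^{-k-1}\big(S_x^3+S^3_{x+(n_k,0)}\big),\qquad k\ge1 .
\]
Then $\sigma(\ee_\Theta)=0$ for all $\sigma\in E_1$. So $\omega=\omega_-$ lies in $M$ for the model $(\Phi+\Theta,0)$.

Only the pairs with index less than $k$ fit into $\Lambda_{L_k}$. Hence the coefficient of $S_x^3$ in $U^\Theta_{L_k}$ lies in $[-1,0]$, and it equals $-2^{1-k}$ except on a fraction at most $4^{-k}$ of the sites. Let $\rho_L'$ be obtained from $\rho_L$ by conjugation with $\prod_{x\in\Lambda_L}S_x^1$. It has the same entropy and the same Ising energy as $\rho_L$, and the opposite expectation of $U_L^\Theta$. For $L=L_k$, Lemma \ref{lem:smooth} (i) and (\ref{relent}) give
\[
\mathrm{D}_L(\rho_L)\ge S(\rho_L|\gamma_L)-S(\rho'_L|\gamma_L)=2\beta\rho_L(U_L^\Theta)\ge2\beta|\Lambda_L|\big(2^{1-k}(m_\beta+o(1))-4^{-k}\big).
\]
Since $\epsilon_{L_k}\le4^{-k}$, the claim follows.
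\end{proof}

\subsection{The Modular Group as the Limit Dynamics}

A limit of Gibbs states on $\UU$ is KMS for $\TT$. It is less evident that the limit dynamics acts on the von Neumann algebra generated by $\U$ alone, since the order parameter need not belong to that algebra. The next lemma shows that the approximating dynamics can nevertheless be recovered from space averages.

\begin{lemma}[Descent to the CAR algebra]\label{lem:desc}\mbox{}\newline
Let $\varphi$ be a state on $\UU$ of the form (\ref{dis}). Assume that $\nu(\hat M)=1$ and that almost every $\varphi_\sigma$ is KMS for $\tau^{\Phi^\sigma}$. Then $\omega=\varphi|_{\U}$ is modular and, for all $B^i\in\U$ and $t_i\in\mathbb{R}$,
\begin{equation}\label{green}
\varphi\big(\TT_{t_1}(B^1)\cdots\TT_{t_n}(B^n)\big)=
\big\langle\Omega_\omega,\mathbf{\Lambda}^\omega_{t_1}(\pi_\omega(B^1))\cdots\mathbf{\Lambda}^\omega_{t_n}(\pi_\omega(B^n))\,\Omega_\omega\big\rangle .
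\end{equation}
\end{lemma}

\begin{proof}
Fix $B\in\U$ and $t\in\mathbb{R}$. The function $(\sigma,\eta)\mapsto\tau_t^{\Phi^\sigma}(B)$ is continuous on $\mathcal{G}$, by Lemma \ref{lem:lin} (iii). It depends only on $\eta$, by Corollary \ref{cor:rigid}. Since $\mathcal{G}$ is compact, it defines a continuous function of $\eta\in\mathbf{M}$. Extend this function to some $F\in\UU$.

Fix $\sigma\in\hat M$ such that $\varphi_\sigma$ is KMS for $\tau^{\Phi^\sigma}$, and let $\nu'$ be an empirical law of the constant sequence $\varphi_\sigma$. The barycenter of $\nu'$ is a limit of convex combinations of the KMS states $\varphi_\sigma\circ\alpha_x$. It is therefore a translation-invariant KMS state, so it lies in $M_{\Phi^\sigma}$. Hence $\nu'$ is carried by $M_{\Phi^\sigma}$, where $F$ equals the constant $\tau_t^{\Phi^\sigma}(B)$. As this holds for every empirical law,
\[
\varphi_\sigma\big(|F^{(L)}-\tau_t^{\Phi^\sigma}(B)|^2\big)\longrightarrow0 .
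\]
Now regard $F^{(L)}\in\U$ as a constant element of $\UU$. By (\ref{fixed}) and dominated convergence,
\begin{equation}\label{L2}
\varphi\big(|F^{(L)}-\TT_t(B)|^2\big)\longrightarrow0 .
\end{equation}

By the fiber principle, $\varphi$ is KMS for $\TT$. So $\Omega_\varphi$ is separating for $\pi_\varphi(\UU)''$, and the rescaled modular group of this algebra extends $\TT$. A bounded sequence in a von Neumann algebra converges strongly if it converges to an element of the algebra on a separating vector. Thus (\ref{L2}) gives
\[
\pi_\varphi(\TT_tB)\in\mathcal{N}:=\pi_\varphi(\U)''.
\]
The modular group therefore leaves $\mathcal{N}$ invariant, and the vector state on $\mathcal{N}$ is KMS for its restriction. Since $\Omega_\varphi$ is separating, restricting operators to the closure of $\pi_\varphi(\U)\Omega_\varphi$ is an isomorphism of $\mathcal{N}$ onto $\pi_\omega(\U)''$. Hence $\omega$ is modular, and Takesaki's theorem identifies the restricted group with $\mathbf{\Lambda}^\omega$. This proves (\ref{green}).
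\end{proof}

Fix $B^1,\dots,B^n\in\U$ and $t_1,\dots,t_n\in\mathbb{R}$. Denote the right side of (\ref{green}) by $\Gamma_\omega$, and put
\[
W_{L,x}=\tau^L_{t_1}(\alpha_xB^1)\cdots\tau^L_{t_n}(\alpha_xB^n).
\]

\begin{theorem}[Limit correlations are modular correlations]\label{thm:mod}\mbox{}\newline
Let $\mm$ be any model. In each of the following cases, $\omega$ is modular.\newline
\emph{(i)} If $\gamma_{L_k}\to\omega$ in the weak$^*$ topology, then $\gamma_{L_k}(W_{L_k,0})\to\Gamma_\omega$.\newline
\emph{(ii)} If $\omega\in\Om$ and $\omega_k\to\omega$ is a minimizing sequence, then $\lim_k\lim_L\omega_k(W_{L,0})=\Gamma_\omega$.\newline
\emph{(iii)} If $(\rho_L)$ is asymptotically KMS and $\rho_L(A_L)\to\omega(A)$ for all $A\in\U$, then
\[
|\Lambda_L|^{-1}\sum_{x\in\Lambda_L}\rho_L(W_{L,x})\to\Gamma_\omega .
\]
\end{theorem}

\begin{proof}
Let $F=\TT_{t_1}(B^1)\cdots\TT_{t_n}(B^n)$. Theorem \ref{thm:dyn} gives $[W_{L,x_L}]=j_{\mathbf{x}}(F)$ for every bulk sequence. In each case it suffices to show that every subsequence has a further subsequence with limit $\Gamma_\omega$.

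(i) Pass to a subsequence along which the Gibbs states define a state $\varphi$ on $\UU$ as in (\ref{dis}). Then $\varphi|_{\U}=\omega$, and $\nu(\hat M)=1$ by Proposition \ref{prop:static} (iv). Each $\gamma_L$ is KMS for $\tau^L$. By (\ref{inter}) and dominated convergence in (\ref{kms}), $\varphi$ is KMS for $\TT$. The fiber principle and (\ref{fixed}) show that almost every $\varphi_\sigma$ is KMS for $\tau^{\Phi^\sigma}$. Lemma \ref{lem:desc} now gives $\gamma_L(W_{L,0})\to\varphi(F)=\Gamma_\omega$.

For (ii) and (iii), define $\bar F\in C(E_1)$ by $\bar F(\sigma)=\sigma(F(\sigma))$. Since $\hat M\subseteq\Sig$, Lemma \ref{lem:desc} applies with $\varphi_\sigma=\sigma$. It shows that
\begin{equation}\label{bar}
\int\bar F\,\dd\nu=\Gamma_\omega\qquad\text{whenever }\nu(\hat M)=1\text{ and }\nu\text{ has barycenter }\omega .
\end{equation}

(ii) By (\ref{lift}), the inner limit is $\int\bar F\,\dd\mu_{\omega_k}$. By Proposition \ref{prop:static} (i), every weak limit point of $(\mu_{\omega_k})$ satisfies the conditions in (\ref{bar}).

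(iii) Given $\epsilon>0$, choose a finite sum with $\|F-\sum_lp_lC^l\|\le\epsilon$, where $p_l\in C(E_1)$ and $C^l\in\U$. For every bulk sequence,
\[
\limsup_L\Big\|W_{L,x_L}-\sum_lp_l^{(L)}\alpha_{x_L}(C^l)\Big\|\le\epsilon .
\]
Choose $x_L$ to maximize this norm among the sites at distance at least $\sqrt L$ from $\mathfrak{L}\setminus\Lambda_L$. The bound is then uniform over these sites, and the other sites form a vanishing fraction of $\Lambda_L$. Averaging over $x$ and letting $\epsilon\to0$, we obtain
\[
\Big[|\Lambda_L|^{-1}\sum_{x\in\Lambda_L}W_{L,x}\Big]=j_{\mathbf{0}}(\bar F).
\]
So every limit point in (iii) equals $\int\bar F\,\dd\nu$ for some empirical law $\nu$ of $(\rho_L)$. This law has barycenter $\omega$. It is carried by $\hat M$, by Lemma \ref{lem:smooth} (i) and Proposition \ref{prop:static} (iv). Equation (\ref{bar}) concludes the proof.
\end{proof}

For the model of Theorem \ref{thm:ex} (i), the modular group of $\omega_0$ is the pure Ising dynamics, and Theorem \ref{thm:mod} recovers it along every minimizing sequence. The two limits in Theorem \ref{thm:mod} (ii) cannot be exchanged for that model. By Theorems \ref{thm:K} and \ref{thm:M}, for a general model and $\omega\in\Om$, they can be exchanged for all correlation functions if and only if $\omega\in M$.

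\end{document}
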